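\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\register}{\mathtt{register}}
\newcommand{\locate}{\mathtt{locate}}
\newcommand{\corner}{\mathtt{corner}}

\begin{document}

\title{Three-Dimensional Layers of Maxima\\ in $O(n\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We compute the layers of maxima of $n$ points in three dimensions in $O(n\log\log n)$ deterministic time and $O(n)$ space on the word RAM. The previous bounds were $O(n(\log\log n)^3)$ deterministic time and $O(n(\log\log n)^2)$ expected time. The new bound equals the best one known for the first layer alone, and for the problem in the plane. For every fixed dimension $d\ge4$ we also give an algorithm with expected time $O(n\log^{d-3}n\log\log n)$, which saves a factor of $\log n$.
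\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points. A point $p$ \emph{dominates} a different point $q$ if no coordinate of $p$ is smaller than the same coordinate of $q$. The points of $S$ that are dominated by no other point form its first \emph{layer of maxima}. Removing them exposes the second layer, and so on. The \emph{layers-of-maxima} problem, also called non-dominated sorting, asks for the layer of every point. We solve its three-dimensional case in $O(n\log\log n)$ time on the word RAM, where coordinates are integers that fit in a word.

\medskip\noindent
{\bf Previous and Related Work.}
Kung, Luccio, and Preparata~\cite{KLP75} find the first layer in two or three dimensions with $O(n\log n)$ comparisons. With integer sorting and van Emde Boas trees, the first layer can be found in $O(n\log^{d-3}n\log\log n)$ time in any dimension $d\ge3$; see Gabow, Bentley, and Tarjan~\cite{GBT84}. For $d\ge4$, Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP11} reduced this to $O(n\log^{d-3}n)$ expected time.

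The bounds for finding all layers have been higher. In three dimensions, Buchsbaum and Goodrich~\cite{BG04} obtained $O(n\log n)$ time, and Giyora and Kaplan~\cite{GK09} obtained this time in linear space. The work closest to ours is that of Nekrich~\cite{N11}. His algorithm uses linear space and takes $O(n(\log\log n)^3)$ deterministic or $O(n(\log\log n)^2)$ expected time, and we know of no later improvement. For $d\ge 4$ the best bound that we know of is $O(n\log^{d-2}n\log\log n)$, due to Buzdalov~\cite{B19}.

\medskip\noindent
{\bf Our Results.}
Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm for three dimensions that takes $O(n\log\log n)$ time and $O(n)$ space. The problem contains three classical problems as special cases: three-dimensional maxima, the longest increasing subsequence, and integer sorting (take the points $(x,x,x)$). For each of them, $O(n\log\log n)$ is the best deterministic worst-case bound known to us~\cite{GBT84,HS77,H04}. A faster deterministic algorithm for layers would therefore improve all three. We do not prove a matching lower bound. Unlike the algorithm of~\cite{N11}, ours uses multiplication after the initial sorting, and it looks ahead at points not yet swept.

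Theorem~\ref{thm:high} gives expected time $O(n\log^{d-3}n\log\log n)$ for every fixed $d\ge4$. This is within a factor $\log\log n$ of the bound of~\cite{CLP11} for the first layer. We leave open whether that factor can be removed.

\medskip\noindent
{\bf Overview.}
As in~\cite{BG04,N11}, we sweep a plane through the points and locate each point among nested staircases (section~\ref{sec:sweep}). From~\cite{N11} we take the plan of guiding the search by auxiliary staircases that rarely change, kept in a structure with fast queries and slow updates. There, every step of a binary search performs a predecessor search. We make these steps take constant time.

In section~\ref{sec:fast} we locate a point among $2^{O((\log\log n)^2)}$ staircases in $O(\log\log n)$ time, provided that one of its coordinates was registered in advance. In section~\ref{sec:stair} we use this to find the layer of a point from a \emph{hint}, which consists of a rough estimate of the layer and a sparse rectangle around the point.

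Section~\ref{sec:hint} supplies the hints. It collects future points into batches that are expected to share a hint, and abandons a batch when the expectation proves wrong. Few batches are abandoned because space can be covered by few boxes in each of which the layers are simple. We derive this covering property from Sperner's lemma in the appendices. Section~\ref{sec:fin} combines the parts and treats higher dimensions.

\section{Sweep Plane Algorithm}
\label{sec:sweep}
Sort the points in decreasing order of each coordinate, breaking ties by decreasing lexicographic order, and replace coordinates by ranks. This takes $O(n\log\log n)$ deterministic time and $O(n)$ space~\cite{H04}. Each coordinate now takes every value $1,\dots,n$ once, and dominance is reversed. We say that $p$ is \emph{under} $a$, and $a$ is \emph{over} $p$, if $p\le a$ in every coordinate. The layer $\ell(q)$ is one more than the largest layer of another point under $q$, or $1$ if there is none.

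Let $N=2^h$ be the least power of two greater than $n$. We assume that $n$ exceeds a suitable constant. Our goal is $O(\log h)$ time per point. Grid points have coordinates in $\{0,\dots,N-1\}$. A \emph{dyadic interval} is a subinterval of this range of the form $[i2^t,(i+1)2^t-1]$. Dyadic rectangles and boxes are products of dyadic intervals. At a constant-factor cost, a word holds any fixed number of $h$-bit integers. We use the following dynamic \emph{fusion trees}.

\begin{fact}[\cite{PT14}]\label{fact:fusion}
With words of $w\ge h$ bits, a set of $m$ integers can be kept in $O(1+m)$ space so that insertion, deletion, predecessor, successor, rank, and select take $O(1+\log m/\log w)$ deterministic time.
\end{fact}
This time is $O(1)$ for $m=h^{O(1)}$ and $O(\log h)$ for $m=h^{O(\log h)}$.

We process each point $q$ at \emph{time} $q.z$, and we use the same name for a point and its projection on the $xy$-plane. The \emph{staircase} generated by a set of planar points consists of all grid points over at least one of them. Its minimal points are its \emph{corners}; from left to right, their $y$-coordinates decrease. Let $U_i$ be generated by the processed points of layer $i$, so that $U_1\supseteq U_2\supseteq\cdots$. The layer of the next point $q$ is the least $i$ with $q\notin U_i$. To \emph{process} $q$, we find this $i$, delete the corners of $U_i$ over $q$, and then insert $q$ as a corner. If $i>1$, we also record a \emph{parent} of $q$, which may be any processed point of layer $i-1$ under $q$.

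\medskip\noindent
{\bf Chunks and Markers.}
The corners of $U_i$ form a linked list that is cut into \emph{chunks}; at first there is one empty chunk. Each corner points to its chunk, and each chunk has a fusion tree for either coordinate. The chunks of $U_i$ are kept in a balanced tree. A binary search on $i$ thus finds the layer, a parent, and the list position of any new point in $O(h^2)$ time. We call this the \emph{slow search}.

Put $B=h^{10}$. When a chunk has undergone $B$ insertions and deletions, we unite it with a neighbor, if it has one. If the result has fewer than $3B$ corners, it becomes one new chunk. Otherwise we cut it into new chunks with between $3B$ and $6B$ corners, and the median corner of each becomes a \emph{marker}. A marker remains a marker after its deletion from the list.

Chunks have at most $7B$ corners. If a staircase has several chunks, then each was created with at least $3B$ corners and still has at least $2B$. There are at most $2n/B$ rebuildings, each costing $O(B)$. Hence all list updates take $O(n)$ time, and there are $O(n/B)$ markers.

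When $q$ deletes a corner, we unite their sets in a union-find structure and name the union $q$. A find on a processed point $p$ then returns a current corner of the same layer under $p$. We will make $O(n\log h)$ finds. With so many finds the inverse Ackermann factor is constant, so the total cost is $O(n\log h)$~\cite{T75}.

\begin{fact}\label{fact:finger}
Let $a$ be a grid point over the next point $q$, and suppose that no marker of layer $i$ is under $a$. Given a processed point of layer $i$ under $a$, we can decide whether $q\in U_i$ with one find and $O(1)$ further time. We obtain a corner under $q$ if $q\in U_i$, and the list position of $q$ otherwise.
\end{fact}
\begin{proof}
The find gives a corner $r$ under $a$. If $U_i$ has several chunks, each retains an original corner on both sides of its marker. A point over these two corners is over the marker, so $a$ is not over a whole chunk. The corners under $a$ are consecutive, and therefore lie in the chunk of $r$ and its two neighbors. We search these chunks.

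If $q\in U_i$, the last corner to the left of $q$ is under $q$, hence under $a$, and we find it. Suppose that $q\notin U_i$. If $r.x<q.x$, the last corner to the left of $q$ is again under $a$. If $r.y<q.y$, the first corner lower than $q$ is under $a$. Otherwise $r$ is one of the corners that $q$ deletes. Each case gives the position of $q$. \qed
\end{proof}

\section{Fast Queries at Registered Coordinates}
\label{sec:fast}
Consider $k\le h^{O(\log h)}$ initially empty staircases $V_1,\dots,V_k$, divided into \emph{families} of consecutive indices. Whenever a query is asked, $V_i\supseteq V_{i+1}$ holds within each family. We support four operations:
\begin{itemize}
\item $\add(p,i)$ adds an input point $p$ to the generators of $V_i$.
\item $\register(x)$ returns a permanent \emph{handle} for the coordinate $x$.
\item $\locate(x,y)$ returns the least index $i$ of a given family with $(x,y)\notin V_i$. If there is none, it returns the last index of the family plus one.
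\item $\corner(x,i)$ returns the last corner $c$ of $V_i$ with $c.x\le x$, if there is one.
\end{itemize}
Both queries receive a handle for $x$. Like de Berg, van Kreveld, and Snoeyink~\cite{BKS95} and Nekrich~\cite{N11}, we search on the dyadic intervals containing $x$. We interleave that search with a search on the indices, so that each constant-time step advances one of the two.

\medskip\noindent
{\bf Catalogs.}
Let $\cT$ be a tree with leaves $1,\dots,k$, degree at most $h$, height $O(\log h)$, and $O(k)$ nodes, in which each family is the leaf set of a node. We use an insertion-only form of fractional cascading~\cite{CG86}. Each node $u$ has a \emph{catalog} $C(u)$, a subset of its parent's catalog, kept in a linked list and a balanced tree. It contains $p.x$ for every $p$ added to a staircase below $u$. The root catalog also contains the registered coordinates, and handles point into it.

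Each catalog is cut into blocks. A new element joins the block of its predecessor, or the first block if it has none. A block that reaches $4h$ elements is halved, and the first element of the right half is inserted into the catalogs of all children. Thus $2h$ insertions cause at most $h$ further ones, and an update makes $O(\log h)$ amortized catalog insertions.

For each child $u'$, a block of $C(u)$ stores its elements that belong to $C(u')$ in a fusion tree, with pointers to their copies. Every block but the first begins with an element of $C(u')$. So the predecessor of $x$ in $C(u)$ gives its predecessor in $C(u')$ in $O(1)$ time. Queries carry this predecessor along as they descend $\cT$.

\medskip\noindent
{\bf Records.}
For every dyadic interval $v$ that meets $C(u)$ we keep a \emph{record} $(u,v)$. The records of $u$ form a binary trie, and each element of $C(u)$ has an array of pointers to its $h+1$ records. An interval $v\ni x$ meets $C(u)$ exactly when it contains the predecessor or the successor of $x$. Hence a query at $u$ finds $(u,v)$, or learns that it does not exist, in $O(1)$ time.

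Let $\varphi_i(x)$ be the least $y$ with $(x,y)\in V_i$, or $N$ if there is none. It is non-increasing in $x$ and, within a family, non-decreasing in $i$. Index $i$ is \emph{active} at $v=[l,r]$ if a corner of $V_i$ has its $x$-coordinate in $v$. Otherwise $\varphi_i$ is constant on $v$.

The \emph{representatives} of $(u,v)$ are the least and the greatest active index below each child of $u$. A leaf represents itself if it is active. The record holds the pairs $(\varphi_i(l),i)$ of its representatives in one fusion tree, and the pairs $(\varphi_i(r),i)$ in another. The record of a leaf $i$ also points to the first and last corner of $V_i$ in $v$. The corners of each $V_i$ are kept in a linked list and a balanced tree.

\medskip\noindent
{\bf Queries.}
To answer $\corner(x,i)$, descend to leaf $i$ and find by binary search the smallest $v\ni x$ at which $i$ is active. If there is none, $V_i$ is empty. Otherwise $v=\{x\}$, or all corners in $v$ are on one side of $x$. In both cases the record and the list give the answer.

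Now consider $\locate(x,y)$, and let $\kappa(x')$ be the answer for $(x',y)$. At $v=[l,r]$, call an index $i$ of the family \emph{low} if $\varphi_i(l)\le y$, \emph{high} if $\varphi_i(r)>y$, and \emph{crossing} otherwise. The crossing indices are those with $\kappa(l)\le i<\kappa(r)$, and they are active. Call $v$ \emph{crossed} if it has a crossing index. If $v\ni x$ is crossed, then $\kappa(x)-1$ or $\kappa(x)$ is crossing.

Among the dyadic intervals $v_0\supset\dots\supset v_h=\{x\}$, the crossed ones form a proper prefix. We find its end by binary search. During the search we keep a node $u$ that is either the node of the family or has both $\kappa(x)-1$ and $\kappa(x)$ below it. To decide whether $v$ is crossed, it then suffices to consider the indices below $u$. Two rank queries in $(u,v)$ classify the representatives, and there are three cases.
\begin{enumerate}
\item Some representative is crossing. Then $v$ is crossed.
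\item None is crossing, and the last low representative $i$ and the first high representative $i'$ are below the same child of $u$. Since $i<\kappa(x)\le i'$, we may replace $u$ by that child. We do so and examine $v$ again.
\item Otherwise the active indices below any one child are all low or all high, and $v$ is not crossed. This includes the case of a missing record.
\end{enumerate}
Every step halves the range of the binary search or descends in $\cT$, so there are $O(\log h)$ steps.

If no interval is crossed, then $\kappa(x)=\kappa(0)$ is the first index of the family. Otherwise let $v=[l,r]$ be the last crossed interval; $\kappa$ is constant on the half of $v$ that contains $x$. If this is the left half, then $\kappa(x)=\kappa(l)$ is the least active index below $u$ that is not low. We reach it by repeatedly moving to the child of the first representative that is not low. In the right half, $\kappa(x)-1=\kappa(r)-1$ is the greatest active index below $u$ that is not high, and we descend symmetrically.

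\medskip\noindent
{\bf Updates.}
A catalog insertion, with its trie path and pointer array, takes $O(h)$ amortized time. Suppose that $\add(p,i)$ makes $p$ a corner. Then $\varphi_i$ changes only from $p.x$ up to the next surviving corner. So $(u,v)$ can change only if $u$ is on the path to leaf $i$ and $v$ contains the $x$-coordinate of $p$, of that next corner, or of a deleted corner. These are $O(h\log h)$ records in the amortized sense. We rebuild them from the leaves upwards. Each needs $O(h)$ trie searches and evaluations of some $\varphi_{i'}$, at $O(h)$ time apiece. We have proved the following.

\begin{lemma}\label{lem:fast}
After $O(k)$ time for initialization, $\add$ and $\register$ take $O(h^4)$ amortized time, and $\locate$ and $\corner$ take $O(\log h)$ time. The space is bounded by the time spent on initialization and updates.
\end{lemma}

\section{Additional Staircases}
\label{sec:stair}
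We apply Lemma~\ref{lem:fast} to two kinds of rarely changing staircases. The first kind confines $\ell(q)$ to a short window. The second provides the point $a$ required by Fact~\ref{fact:finger}.

\medskip\noindent
{\bf Separating Staircases.}
Put $L=h^4$. For $g\ge0$, \emph{band} $g$ consists of layers $gL+1,\dots,(g+1)L$. The \emph{anchor} of a point in the first layer of a band is the point itself. Any other point inherits the anchor of its parent. When a point is assigned to layer $(g+1)L$, we add its anchor to a staircase $V_g$, unless that anchor was added before. This rule takes the place of the maintenance procedure in~\cite[section~4]{N11}.

\begin{fact}\label{fact:anchor}
We have $U_{(g+1)L}\subseteq V_g\subseteq U_{gL+1}$, and at most $n/L$ anchors are added in total.
\end{fact}
\begin{proof}
The anchor of a point of band $g$ is under that point and has layer $gL+1$. This gives the inclusions. Each addition comes with a chain of $L$ points, linked by parent pointers, that ends at the added anchor. Chains with a common point have the same anchor, so these chains are disjoint. \qed
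\end{proof}
In particular the $V_g$ are nested. If $g=g(q)$ is the least index with $q\notin V_g$, then $\ell(q)$ lies in the \emph{window}
\[ W_g=[\,\max\{1,(g-1)L+2\},\ (g+1)L\,]. \]

\noindent
{\bf Marker Staircases.}
For $j\in W_g$, let $I_{g,j}\subseteq U_j$ be generated by the markers of layers $j,\dots,(g+1)L$. For fixed $g$ these staircases are nested. A layer lies in at most two windows, so each marker is added to at most $4L$ of them.

A \emph{notch} of a nonempty staircase is a maximal grid point outside it. There is one between any two consecutive corners and one at each end, and an addition creates at most two. Notches play the role of the cells of a shallow cutting~\cite{A08}. Every notch $a$ of $I_{g,j}$ has an initially empty table $p_j,\dots,p_e$, where $p_i$ is a processed point of layer $i$ under $a$ and $e\le(g+1)L$.

Suppose that the following are known for the next point $q$:
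\begin{itemize}
\item[$(*)$] the index $g=g(q)$; the least $j\in W_g$ with $q\notin I_{g,j}$; a processed point of layer $j-1$ under $q$, if $j>1$; and a notch $a$ of $I_{g,j}$ over $q$, if $I_{g,j}$ is nonempty.
\end{itemize}
Then $j\le\ell(q)\le(g+1)L$. If $I_{g,j}$ is empty, these layers have no markers, so each has a single chunk. A binary search over them processes $q$ in $O(\log h)$ time.

Otherwise Fact~\ref{fact:finger} applies to each entry in the table of $a$. We look for the least $i\in[j,e]$ with $q\notin U_i$ by binary search, using $O(\log h)$ tests. If it exists, we have the layer, a parent, and the position of $q$. If not, then $\ell(q)>e$, where $e=j-1$ for an empty table. In that case we use the slow search and append an entry $p_{e+1}$. This entry is $q$ itself if $\ell(q)=e+1$, and otherwise a corner of $U_{e+1}$ under $q$.

Only $O(Ln/B)$ notches are ever created, and a table has at most $2L$ entries. The tables and these slow searches therefore cost $O(h^2L^2n/B)=O(n)$ in total.

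\medskip\noindent
{\bf Groups and Hints.}
Let $D$ be a multiple of $L$ with $2L\le D\le h^{O(\log h)}$; we fix it in section~\ref{sec:hint}. For $0\le\gamma\le n/D$, \emph{group} $\gamma$ consists of the bands $g$ with $|gL-\gamma D|\le2D$. The group has one structure of Lemma~\ref{lem:fast}. The staircases $V_g$ of its bands form one family, and the $I_{g,j}$ form one family for each of its bands. The group also has a mirror copy of this structure with $x$ and $y$ exchanged. Every copy keeps its own notches and tables, which changes the bounds above by a constant factor, since a band lies in at most five groups.

Each group has $O(D)$ staircases, so initialization costs $O(n+D)=O(n)$. There are $O(n/L+Ln/B)=O(n/h^4)$ additions, which also cost $O(n)$.

The points added to the staircases of a group are its \emph{members}. The members of group $\gamma$ have layers greater than $(\gamma-3)D$. We register their coordinates. For each dyadic rectangle $R$ that contains a member, we keep the number of members in $R$, and fusion trees $X(\gamma,R)$ and $Y(\gamma,R)$ of their coordinates and handles. These are reached through a balanced tree on the pairs $(\gamma,R)$. A point lies in $(h+1)^2$ dyadic rectangles, so this costs $O(h^3)$ per addition.

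A \emph{hint} is a pair $(\gamma,R)$, where $R=[x_1,x_2]\times[y_1,y_2]$ is dyadic. To \emph{prepare} it, we register $x_1$ and $x_2$ in the structure of group $\gamma$ and $y_1$ in its mirror copy. We insert $x_1$ into $X(\gamma,R)$ and $y_1$ into $Y(\gamma,R)$, creating these sets if needed, and keep pointers to all of this. The hint is \emph{valid} for a point $q\in R$ if
\[ (\gamma-1)D<\ell(q)<(\gamma+2)D \]
and $R$ contains at most $5hD$ members of group $\gamma$ when the sweep reaches $q$.

\medskip\noindent
{\bf Using a Hint.}
An \emph{attempt} with a prepared hint $(\gamma,R)$ and a point $q\in R$ tries to compute $(*)$. It gives up if $R$ has more than $5hD$ members. Otherwise it finds, in $O(\log h)$ time, the greatest $x_0\le q.x$ in $X(\gamma,R)$ and the greatest $y_0\le q.y$ in $Y(\gamma,R)$.

A member under $q$ is in $R$, to the left of $R$, or lower than $R$. In the first two cases it is under $(x_0,q.y)$, and in the last it is under $(q.x,y_0)$. So a staircase of the group contains $q$ exactly when it contains one of these two points, each of which has a registered coordinate. One $\locate$ query in each copy thus locates $q$ in a family. Likewise, one $\corner$ query in each copy finds a corner under $q$ in a staircase that contains $q$.

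We first locate $q$ among the $V_g$. The answer identifies $g(q)$ unless it is beyond the last band of the group, or is the first band of the group and is positive. In these two cases we give up. Neither occurs for a valid hint, because then $\ell(q)\in W_{g(q)}$ implies $(g(q)-1)L\ge(\gamma-2)D$ and $g(q)L\le(\gamma+2)D$.

Next we find $j$, which exists because $q\notin U_{(g+1)L}$. If $j>\min W_g$, any corner of $I_{g,j-1}$ under $q$ has layer exactly $j-1$. If $j=\min W_g>1$, so does any corner of $V_{g-1}$ under $q$.

It remains to find a notch of $I=I_{g,j}$ over $q$. For a registered $x$, the notch that follows $\corner(x,\cdot)$, or the first notch if there is no such corner, is over all points of column $x$ outside $I$. The mirror copy does the same for rows. Let $a$ be the notch obtained for row $y_0$. As $(q.x,y_0)\notin I$, we have $a.x\ge q.x$, and we are done if $a.y\ge q.y$.

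Otherwise $I$ has a corner $c$ with $c.y=a.y+1\in(y_0,q.y]$. Every corner with $y$-coordinate in $(y_0,q.y]$ is to the right of $q$, since $q\notin I$, and is outside $R$, by the choice of $y_0$. It is therefore to the right of $x_2$. Corners lower than $c$ are further right than $c$. Hence $(x_2,q.y)\notin I$, and the notch obtained for column $x_2$ is over $q$. This completes the proof of the next lemma.

\begin{lemma}\label{lem:hint}
Suppose that at most one attempt is made for each point. Apart from $O(n\log h)$ time in total, the sweep spends $O(h^2)$ time on a point processed by the slow search, $O(h^4)$ time on preparing a hint, and $O(\log h)$ time on an attempt. An attempt either processes its point correctly or gives up, and it does not give up if the hint is valid. The space is $O(n)$ plus $O(h^4)$ per prepared hint.
\end{lemma}

\section{Finding the Hints}
\label{sec:hint}
We need one geometric lemma, proved in Appendices A and B. In it, a box of grid points $\prod_i[l_i,r_i]$ is said to \emph{meet} a subset of $\mathbb R^3$ if the open box $\prod_i(l_i,r_i+1)$ does. The implied constants do not depend on $D$.

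\begin{lemma}\label{lem:cover}
There is a collection $\cF$ of $O(n/D)$ subsets of $\mathbb R^3$, called \emph{obstacles}, with the following properties.
\begin{itemize}
\item[(a)] Let $R$ be a dyadic rectangle and $J$ an interval. If $R\times J$ meets no obstacle and contains input points $q_0$ and $q$, then $(\lfloor\ell(q_0)/D\rfloor,R)$ is valid for $q$.
\item[(b)] For every $\cF'\subseteq\cF$ and $\sigma\ge1$, the grid can be covered by $1+O(h^3|\cF'|/\sigma)$ dyadic boxes, each meeting fewer than $\sigma$ obstacles of $\cF'$.
\end{itemize}
\end{lemma}
The obstacles depend on the unknown layers and appear only in the analysis. The algorithm competes with the covers in (b) by a standard rule for set cover~\cite{BE81}: when an element is uncovered, take all sets that contain it. As in Chan's point location structure~\cite{C13}, each level of the recursion shrinks the problem polynomially at constant cost per point.

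\medskip\noindent
{\bf Batches.}
Put $m_0=N$. Let $b_j$ be the largest power of two not exceeding $m_j^{1/4}$, and put $m_{j+1}=m_j/b_j$. Let $T$ be the first index with $m_T\le h^{44}$. Then $T=O(\log h)$, $m_T\ge h^{33}$, and $b_j\ge h^{10}$ for $j<T$. We set
\[ s_T=1,\qquad s_j=s_{j+1}b_j/h^{10},\qquad D=h^{10T+45}. \]
Thus $s_0=N/(m_Th^{10T})\ge hN/D>|\cF|$.

A \emph{batch} of level $j$ has a dyadic rectangle $R$. At its creation it receives at most $m_j$ unprocessed points of $R$, and it \emph{owns} each of them until it passes that point to a child. The root batch has level $0$ and the whole planar grid as its rectangle, and it receives all points at time $1$. A batch of level $j<T$ keeps a list of \emph{enabled} dyadic subrectangles of $R$, initially empty. A batch may \emph{fail}, in which case its rectangle is removed from its parent's list.

Suppose that the sweep reaches $q$, whose owner $P$ has level $j$ and rectangle $R$. If $P$ or one of its ancestors has failed, $q$ is \emph{lost}. Otherwise we do the following.
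\begin{enumerate}
\item If $j<T$ and no enabled rectangle contains $q$, then $P$ has a \emph{miss}. If it now has more than $b_j/h^6$ misses, $P$ fails, $q$ is lost, and we stop. Otherwise the miss enables all dyadic subrectangles of $R$ that contain $q$.
\item If $j<T$, choose any enabled $R'\ni q$ and create a child of level $j+1$ with rectangle $R'$. It receives the $m_{j+1}$ earliest points that $P$ owns in $R'$, or all of them if there are fewer. The earliest is $q$. Return to step 1 with this child.
\item If $j=T$ and $q$ is the first point of $P$, process $q$ by the slow search and prepare the hint $(\lfloor\ell(q)/D\rfloor,R)$. If $q$ is a later point of $P$, make an attempt with this hint. If the attempt gives up, $P$ fails and $q$ is lost.
\end{enumerate}
Lost points are processed by the slow search, so every point gets its correct layer.

Call the time interval from the first to the last point received by a batch its \emph{lifetime}. A batch can fail only during its lifetime. By step 2, children of $P$ with the same rectangle have disjoint lifetimes. Consequently, the rectangle of a child that fails was enabled without interruption from the child's creation to its failure.

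\begin{fact}\label{fact:good}
Let a batch of level $j$ with rectangle $R$ be created at time $t_0$. If $R\times[t_0,t]$ meets fewer than $s_j$ obstacles, the batch does not fail at or before time $t$. In particular, the root never fails.
\end{fact}
\begin{proof}
For $j=T$ this follows from Lemmas~\ref{lem:cover}(a) and~\ref{lem:hint}. Let $j<T$ and assume the claim for level $j+1$. Apply Lemma~\ref{lem:cover}(b) to the obstacles that meet $R\times[t_0,t]$, with $\sigma=s_{j+1}$. The cover has $1+O(b_j/h^7)\le b_j/h^6$ boxes. It suffices to show that up to time $t$ the batch has at most one miss in each of them.

Suppose that a box $R^*\times J^*$ of the cover contains misses at times $t_1<t_2\le t$. The dyadic rectangle $R'=R\cap R^*$ contains both points. It was not enabled just before the first miss, was enabled by that miss, and was removed before the second. So some child with rectangle $R'$ was created and failed within $[t_1,t_2]$. But $R'\times[t_1,t_2]$ lies in both $R\times[t_0,t]$ and $R^*\times J^*$, and so meets fewer than $s_{j+1}$ obstacles. This contradicts the claim for level $j+1$. \qed
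\end{proof}

\noindent
{\bf Counting Batches.}
A batch of level $j<T$, whether or not it fails, enables a rectangle at most $(h+1)^2b_j/h^6\le2b_j/h^4$ times. This bounds the number of its children that fail. It also bounds the number that receive fewer than $m_{j+1}$ points, since such a child exhausts its rectangle. At most $b_j$ children receive $m_{j+1}$ points. The number of batches of level $j$ is therefore at most
\[ (N/m_j)(1+2/h^4)^j=O(N/m_j). \]
The failed children of one such batch receive at most $2m_j/h^4$ points. Every lost point was received by a failed batch other than the root. Hence $O(TN/h^4)$ points are lost.

\medskip\noindent
{\bf Creating a Batch.}
Each point stores its owner and its three ranks among the points that the owner received. A batch of level $j<T$ cuts each of these three orders into at most $b_j$ \emph{slabs} of $m_{j+1}$ consecutive ranks, and stores their coordinate ranges. It keeps the points that it owns in $b_j^3\le m_{j+1}$ linked lists, one for each triple of slabs.

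To perform step 2, visit the $z$-slabs in increasing order. In each, scan the lists whose $x$- and $y$-ranges meet those of $R'$. Stop at the end of the first $z$-slab by which $m_{j+1}$ points of $R'$ have been found, or when the slabs run out. At most $2m_{j+1}$ points of $R'$ are found. Any other scanned point lies in one of at most four slabs that straddle a side of $R'$, so there are at most $4m_{j+1}$ of those.

Ranks are at most $m_j\le m_{j+1}^2$. Radix sort thus selects the earliest points, and computes their new ranks, in $O(m_{j+1})$ time. The same bound covers building the child's lists and scanning the enabled rectangles. Each level therefore costs $O(N)$ time. Checking the ancestors of the owner costs $O(T)$ per point.

A point is in only one list at a time, and a batch of level $j<T$ needs $O(b_j^3)$ further words. Over all batches this is $O(TN/h^{11})=O(n)$ words. We summarize.

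\begin{lemma}\label{lem:batch}
The batches are maintained in $O(n\log h)$ time and $O(n)$ space. They prepare $O(n/h^{33})$ hints, call the slow search $O(n/h^3)$ times, and make at most one attempt per point.
\end{lemma}

\section{Algorithms for the Layers-of-Maxima Problem}
\label{sec:fin}
{\bf Three Dimensions.}
Substitute the counts of Lemma~\ref{lem:batch} into Lemma~\ref{lem:hint}. The hints and the slow searches cost $O(n)$, and everything else costs $O(n\log h)$. No step is randomized.

\begin{theorem}\label{thm:main}
The layers of maxima of $n$ points in three dimensions can be computed on the word RAM in $O(n\log\log n)$ deterministic time and $O(n)$ space.
\end{theorem}

\noindent
{\bf Higher Dimensions.}
Fix $d\ge4$, reduce to ranks, and sweep along the last coordinate. The sets $U_i$ and $V_g$ now have dimension $d-1$. Fact~\ref{fact:anchor} holds unchanged for every band width. We use many widths at once: wider bands cause fewer additions, and so can afford range trees of larger degree~\cite{BM80}.

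Put $e_0=0$, $e_{r+1}=e_r+1+\lfloor e_r/2\rfloor$, and $L_r=2^{e_r}$, stopping at the first $L_r>n$. Let $g_r$ be the index $g(q)$ for width $L_r$. Then $g_r=0$ for the last $r$, and $g_0=\ell(q)-1$. We compute the $g_r$ in decreasing order of $r$.

Fix $r$ and write $K=L_{r+1}/L_r\le2\sqrt{L_r}$. The inequalities $(g_r-1)L_r<\ell(q)\le(g_r+1)L_r$, together with those for $r+1$, show that either $g_r=0$ or $g_r-1\in\Gamma(g_{r+1})$, where
\[ \Gamma(G)=\{g\ge0:\ (G-1)K-1\le g\le(G+1)K\}. \]
It therefore suffices to find the greatest $g\in\Gamma(g_{r+1})$ with $q\in V_g$, for width $L_r$. If there is none, $g_r=0$.

Write coordinates with a fixed number of digits in base $\phi=2^{1+\lfloor e_r/(2d)\rfloor}$. The \emph{query keys} of a number are its nonempty prefixes. Its \emph{storage keys} are the strings obtained from these prefixes by increasing the last digit. Then $x<x'$ exactly when a storage key of $x$ is a query key of $x'$. The keys of a point are the tuples of keys of its coordinates $3,\dots,d-1$. A point has
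\[ \nu_r=O\bigl((h/(e_r+1))^{d-3}\bigr) \]
query keys and at most $\phi^{d-3}\nu_r=O(\sqrt{L_r}\,\nu_r)$ storage keys.

For every $G$, every $g\in\Gamma(G)$, and every key, we keep a planar staircase in the first two coordinates. It is generated by the anchors that have this storage key and were added to some $V_{g'}$ with $g\le g'\in\Gamma(G)$. The nonempty staircases are found by hashing. Each keeps its corners in a hashed van Emde Boas tree, which has linear space and $O(\log h)$ expected amortized time per search or update~\cite{MN90}. An index lies in $O(1)$ sets $\Gamma(G)$. By Fact~\ref{fact:anchor}, the number of staircase updates for this $r$ is thus
\[ O\bigl((n/L_r)\cdot K\cdot\sqrt{L_r}\,\nu_r\bigr)=O(n\nu_r). \]

For a fixed $G$ and key the planar staircases are nested. We need the greatest $g$, over all query keys of $q$, whose staircase contains $q$. Following Chan~\cite{C99}, visit the keys in random order. One membership test decides whether a key improves on the best index so far, and only then do we run a binary search on $g$. The $i$-th key is an improvement with probability at most $1/i$. The expected number of tests is therefore $O(\nu_r+\log K\log(2\nu_r))$. For $r=0$, the corner found at the greatest index is a parent of $q$.

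The numbers $e_r+1$ grow by a factor of at least $3/2$ and are $O(h)$. Hence $\sum_r\nu_r=O(h^{d-3})$ and $\sum_r(e_r+1)\log(2\nu_r)=O(h)$. The algorithm thus makes $O(nh^{d-3})$ expected staircase operations in all.

\begin{theorem}\label{thm:high}
For every fixed $d\ge4$, the layers of maxima of $n$ points in $d$ dimensions can be computed on the word RAM in $O(n\log^{d-3}n\log\log n)$ expected time and $O(n\log^{d-3}n)$ space.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{A08} P. Afshani. On dominance reporting in 3D. ESA 2008.
\bibitem{BE81} R. Bar-Yehuda, S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. J. Algorithms 2, 1981.
\bibitem{BM80} J. L. Bentley, H. A. Maurer. Efficient worst-case data structures for range searching. Acta Informatica 13, 1980.
\bibitem{BKS95} M. de Berg, M. van Kreveld, J. Snoeyink. Two- and three-dimensional point location in rectangular subdivisions. J. Algorithms 18, 1995.
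\bibitem{BG04} A. L. Buchsbaum, M. T. Goodrich. Three-dimensional layers of maxima. Algorithmica 39, 2004.
\bibitem{B19} M. Buzdalov. Make evolutionary multiobjective algorithms scale better with advanced data structures: van Emde Boas tree for non-dominated sorting. EMO 2019.
\bibitem{C99} T. M. Chan. Geometric applications of a randomized optimization technique. Discrete Comput. Geom. 22, 1999.
\bibitem{C13} T. M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. ACM Trans. Algorithms 9, 2013.
\bibitem{CLP11} T. M. Chan, K. G. Larsen, M. P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. SoCG 2011. arXiv:1103.5510.
\bibitem{CG86} B. Chazelle, L. J. Guibas. Fractional cascading: I. A data structuring technique. Algorithmica 1, 1986.
\bibitem{GBT84} H. N. Gabow, J. L. Bentley, R. E. Tarjan. Scaling and related techniques for geometry problems. STOC 1984.
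\bibitem{GK09} Y. Giyora, H. Kaplan. Optimal dynamic vertical ray shooting in rectilinear planar subdivisions. ACM Trans. Algorithms 5, 2009.
\bibitem{H04} Y. Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. J. Algorithms 50, 2004.
\bibitem{HW87} D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. Discrete Comput. Geom. 2, 1987.
\bibitem{HS77} J. W. Hunt, T. G. Szymanski. A fast algorithm for computing longest common subsequences. Commun. ACM 20, 1977.
\bibitem{KLP75} H. T. Kung, F. Luccio, F. P. Preparata. On finding the maxima of a set of vectors. J. ACM 22, 1975.
\bibitem{MN90} K. Mehlhorn, S. N\"aher. Bounded ordered dictionaries in $O(\log\log N)$ time and $O(n)$ space. Inf. Process. Lett. 35, 1990.
\bibitem{N11} Y. Nekrich. A fast algorithm for three-dimensional layers of maxima problem. WADS 2011. arXiv:1007.1593.
\bibitem{PT14} M. P\u{a}tra\c{s}cu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. FOCS 2014. arXiv:1408.3045.
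\bibitem{S28} E. Sperner. Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes. Abh. Math. Sem. Hamburg 6, 1928.
\bibitem{T75} R. E. Tarjan. Efficiency of a good but not linear set union algorithm. J. ACM 22, 1975.
\end{thebibliography}

\section*{Appendix A. Proof of Lemma~\ref{lem:cover}(a)}
In both appendices we identify boxes and rectangles of grid points with their open versions, as in section~\ref{sec:hint}.

For $\xi\in\mathbb R^3$, let $f(\xi)$ be the greatest layer of an input point under $\xi$, or $0$ if there is none. The set $O_i=\{\xi:f(\xi)\ge i\}$ is the union of the closed upward orthants of the points of layer $i$. Since coordinates are distinct, $O_{i+1}$ lies in the interior of $O_i$. Choose a residue class modulo $D$ whose layers contain at most $n/D$ points together, and call the positive integers in this class \emph{chosen}. Define the \emph{label}
\[ \lambda(\xi)=|\{\text{chosen }i:\xi\in O_i\}|+|\{\text{chosen }i:\xi\in\operatorname{int}O_i\}|. \]
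It is monotone, and it is constant on the boundary $\partial O_i$ for each chosen $i$.

\medskip\noindent
{\bf Faces.}
Let $i$ be chosen. The horizontal part of $\partial O_i$ at height $p.z$, for $p$ in layer $i$, is the closure of the region that the quadrant of $p$ adds to the earlier quadrants of that layer. If $p$ deletes $c$ corners, this region is a union of $c+1$ rectangles. The parts perpendicular to the other axes are symmetric. So the boundaries for all chosen $i$, clipped to $[1,N]^3$, are unions of $O(n/D)$ axis-parallel rectangles with integer coordinates. These \emph{faces} are the first kind of obstacle.

\medskip\noindent
{\bf Rods.}
The \emph{rod} of an input point $p$ is the vertical segment
\[ \{(p.x,p.y,t):\ p.z\le t\le N,\ f(p.x,p.y,t)<\ell(p)+5D\}. \]
For each dyadic rectangle $R$ and integer $0\le t<N$, consider the set of rods that meet $R\times\{t+\frac12\}$. There are at most $4N^3$ such sets. We take a net for them~\cite{HW87}. Sample each rod independently with probability $1/D$. The probability of missing some set with at least $4hD$ rods is at most $4N^3e^{-4h}<\frac12$. The probability of taking more than $2n/D$ rods is at most $\frac12$. Fix a sample for which neither happens.

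Along a rod, $\lambda$ is monotone, takes $O(1)$ values, and is constant between consecutive integers. Cut each sampled rod into $O(1)$ intervals of constant label, which may be open, half-open, closed, or single points. These pieces are the second kind of obstacle. Thus $|\cF|=O(n/D)$.

\medskip\noindent
{\bf Validity.}
Suppose that $Q=R\times J$ meets no obstacle. Being connected, $Q$ is inside $O_i$ or disjoint from it, for every chosen $i$. So the values of $f$ on $Q$ differ by less than $D$. For an input point $q$ we have $f(q+(\frac12,\frac12,\frac12))=\ell(q)$. With $\gamma=\lfloor\ell(q_0)/D\rfloor$, it follows that $(\gamma-1)D<f<(\gamma+2)D$ throughout $Q$. This gives the first condition for validity.

Let $p\in R$ be a member of group $\gamma$ when the sweep reaches $q$. At most two such points lie in the leftmost column or the bottom row of $R$. For any other, $(p.x,p.y,q.z+\frac12)$ lies in $Q$. This point is on the rod of $p$, because $\ell(p)>(\gamma-3)D$. As no sampled rod meets $Q$, there are fewer than $4hD+2\le5hD$ members in $R$. \qed

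\section*{Appendix B. Proof of Lemma~\ref{lem:cover}(b)}
Each obstacle is a product of three intervals with integer endpoints in $[1,N]$, at least one of which is a single point. It has a constant label and at most eight \emph{vertices}, the triples of endpoints. If $\xi<\xi'$ in all three coordinates and $\xi\in O_i$, then $\xi'\in\operatorname{int}O_i$. Consequently,
\begin{equation}\label{eq:strict}
\xi<\xi'\text{ in all coordinates, and $\xi$ or $\xi'$ is on a face}\ \Longrightarrow\ \lambda(\xi)<\lambda(\xi').
\end{equation}

An obstacle \emph{spans} a box $Q$ in some direction if it meets $Q$ and its interval in that direction contains the interval of $Q$. If it meets $Q$ but does not span it in that direction, then its interval has an endpoint inside that of $Q$. So an obstacle that meets $Q$ either spans it in some direction or has a vertex in it. Pieces of rods can span only in direction $z$.

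\begin{fact}\label{fact:plate}
If an obstacle spans $Q$ in two directions, then no obstacle spans $Q$ in the third.
\end{fact}
\begin{proof}
The first obstacle $e$ is a face that contains a whole cross-section of $Q$. An obstacle $e'$ spanning $Q$ in the third direction has points in $Q$ on both sides of this cross-section. As $Q$ is open, one of them is strictly under a point of $e$ and another is strictly over a point of $e$. By~(\ref{eq:strict}), $\lambda(e')<\lambda(e)<\lambda(e')$, which is impossible. \qed
\end{proof}

From now on we consider only the obstacles of $\cF'$ that meet $(0,N)^3$. Put $k=\lceil\sigma/4\rceil-1$, so that $4k<\sigma\le4(k+1)$. A dyadic box is \emph{light} if it meets at most $4k$ obstacles. We may assume that the whole cube is not light. A dyadic box is \emph{special} if more than $k$ obstacles have a vertex in it, or if in each of the three directions more than $k$ obstacles span it. We show that special boxes are few, and that every grid point lies in a light box only slightly smaller than a special one.

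\begin{fact}\label{fact:special}
There are $O(h^3|\cF'|/\sigma)$ special boxes.
\end{fact}
\begin{proof}
Fix one of the $(h+1)^3$ triples of side lengths. The dyadic boxes of this shape are disjoint, so at most $8|\cF'|/(k+1)$ of them are special because of vertices.

In a box that is special for the other reason, no obstacle spans two directions, by Fact~\ref{fact:plate}. Form $k+1$ disjoint triples of spanning obstacles, each with one obstacle per direction. In every triple, charge an obstacle of median label. It suffices to show that no obstacle $e$ is charged more than $24$ times for this shape.

Suppose that $e$ is charged in a box that it spans in direction $x$. The $y$- and $z$-intervals of the box contain endpoints of those of $e$. So the box lies in one of at most four rows parallel to the $x$-axis. Suppose that $e$ is charged in this way in three boxes $Q_1,Q_2,Q_3$ of one row, listed by increasing $x$. Let $\eta_i$ and $\zeta_i$ be the labels of the $y$-spanning and the $z$-spanning obstacle of its triple in $Q_i$.

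For $i<j$, take a point $(x,y,z)\in Q_i$ of the $y$-spanning obstacle there, and a point $(x',y',z')\in Q_j$ of the $z$-spanning obstacle there. For small $\varepsilon>0$, the first obstacle contains $(x,y'-\varepsilon,z)$ and the second contains $(x',y',z+\varepsilon)$. Since $x<x'$, (\ref{eq:strict}) gives $\eta_i<\zeta_j$. Symmetrically, $\zeta_i<\eta_j$. Thus
\[ \eta_1<\zeta_2<\eta_3,\qquad \zeta_1<\eta_2<\zeta_3,\qquad \eta_1<\zeta_3,\qquad \zeta_1<\eta_3, \]
and so $\max\{\eta_1,\zeta_1\}<\min\{\eta_3,\zeta_3\}$. Then $\lambda(e)$ cannot be the median in both $Q_1$ and $Q_3$. Hence $e$ is charged at most twice per row.

The same argument applies in directions $y$ and $z$, because of two obstacles that span different directions at least one is a face. This gives at most $3\cdot4\cdot2=24$ charges. \qed
\end{proof}

\begin{fact}\label{fact:sperner}
Every grid point lies in a light box that is contained in a special box with sides at most $32$ times as long.
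\end{fact}
\begin{proof}
Fix the grid point. For $\alpha\in\mathbb Z^3$, let $Q(\alpha)$ be the dyadic box containing it whose side in direction $i$ is $2^{\min\{h,\max\{0,\alpha_i\}\}}$. For an integer $t$, write $\alpha+t$ for $\alpha+(t,t,t)$. An open unit cube meets no obstacle, and the whole cube is not light. So for every $\beta\in\mathbb Z^3$ there is a greatest integer $\tau(\beta)$ such that $Q(\beta+\tau(\beta))$ is light. Put $\alpha(\beta)=\beta+\tau(\beta)$. Suppose, for a contradiction, that no box $Q(\alpha(\beta)+3)$ or $Q(\alpha(\beta)+5)$ is special.

Consider the standard triangulation with vertex set
\[ \{\beta\in\mathbb Z_{\ge0}^3:\ \beta_1+\beta_2+\beta_3=2h\}. \]
Color each vertex $\beta$ by a direction in which at most $k$ obstacles span the box $Q_\beta=Q(\alpha(\beta)+3)$. Such a direction exists because $Q_\beta$ is not special.

We can choose a color $i$ with $\beta_i>0$. To see this, suppose that $\beta$ has a zero coordinate, so that some $\beta_i\ge h$. If $Q_\beta$ has side $N$ in direction $i$, no obstacle spans it in that direction, and we use color $i$. Otherwise $Q_\beta$ has side $1$ in every direction in which $\beta$ is zero. Every obstacle that meets $Q_\beta$ spans it in all such directions. By Fact~\ref{fact:plate}, one of the remaining directions is spanned by no obstacle, and we use that one.

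Sperner's lemma~\cite{S28} states that such a coloring has a small triangle with vertices $\beta^1,\beta^2,\beta^3$ of colors $1,2,3$. These vertices differ by at most $1$ in each coordinate. A dyadic box inside a light box is light, so their values of $\tau$ differ by at most $1$. The vectors $\alpha(\beta^i)$ thus differ by at most $2$ in each coordinate. With $\alpha=\alpha(\beta^1)$ we obtain
\[ Q(\alpha+1)\subseteq Q_{\beta^i}\subseteq Q(\alpha+5)\qquad(i=1,2,3). \]
An obstacle that meets $Q(\alpha+1)$ either has a vertex in $Q(\alpha+5)$ or spans $Q(\alpha+5)$ in some direction $i$. In the second case it also spans $Q_{\beta^i}$ in direction $i$. Each of these four possibilities accounts for at most $k$ obstacles. Hence $Q(\alpha+1)$ is light, contrary to the choice of $\tau(\beta^1)$. \qed
\end{proof}

A dyadic box contains at most $63^3$ dyadic boxes whose sides are at least $1/32$ of its own. Take the light ones among these, over all special boxes. They cover the grid by Fact~\ref{fact:sperner}, and their number is $O(h^3|\cF'|/\sigma)$ by Fact~\ref{fact:special}. Each meets at most $4k<\sigma$ obstacles of $\cF'$. This proves Lemma~\ref{lem:cover}(b). \qed

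\end{document}
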